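# A short self-contained proof of the Katzman–Sharp theorem on Frobenius closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman and Sharp proved that a family of ideals generated by regular sequences has a uniform Frobenius test exponent, provided the family has only finitely many associated primes in total. The difficult input to their proof is the Hartshorne–Speiser–Lyubeznik theorem. We prove their theorem in full, including that input, from textbook facts about depth, local cohomology and Matlis duality. The main step is a short argument with one ascending chain of annihilators. It needs no reduction to regular or $F$-finite rings.

## 1. The theorem and its known proofs

Rings are commutative and Noetherian, of prime characteristic $p$. For an ideal $I$ of $R$ and $q=p^n$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. The *Frobenius closure* of $I$ is
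$$I^F=\{r\in R:\ r^q\in I^{[q]}\text{ for some power } q \text{ of } p\}.$$
A regular sequence may be empty, and it generates a proper ideal.

**Theorem** (Katzman–Sharp [KS, Theorem 4.2]). *Let $\mathcal P$ be a finite set of primes of $R$. There is an integer $e\ge0$ such that*
$$(I^F)^{[p^e]}=I^{[p^e]}$$
*for every ideal $I$ that is generated by a regular sequence and satisfies $\operatorname{Ass}(R/I)\subseteq\mathcal P$.*

The statement in [KS] concerns a family $(\mathfrak b_\lambda)$. To recover it, take $\mathcal P=\bigcup_\lambda\operatorname{Ass}(R/\mathfrak b_\lambda)$.

### Previous work

The proofs I know of reduce the Theorem to the Hartshorne–Speiser–Lyubeznik (HSL) theorem, stated below as Lemma 1.

Katzman and Sharp make this reduction with modules of generalized fractions. Huong and Quy [HQ1] use Frobenius maps on local cohomology instead, building on [PQ, Q]. For a local ring they obtain one exponent for all regular sequences, a stronger statement that implies the Theorem by localization. Besides HSL, their proof uses the $\Gamma$-construction and local duality, though both can be dropped when $\mathcal P$ is finite. The recent papers [HQ2, MM] also take HSL as an input.

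Hartshorne and Speiser [HS, Proposition 1.11] proved HSL for local rings containing their residue field, assumed perfect. I know of three routes to the general case.

| Proof of HSL | Tools used |
|---|---|
| Lyubeznik [L, Proposition 4.4] | The theory of $F$-modules over regular rings. |
| Sharp [S] | Cohen's structure theorem, Kunz's flatness theorem, the Huneke–Sharp theorem on Frobenius and injective modules, Matlis duality, Euler characteristics of finite free resolutions, and induction on dimension. |
| Gabber [G, Lemma 13.1]; Blickle–Böckle [BB, §§2, 5] | Base change to a complete $F$-finite ring, compatibility of Matlis duality with Frobenius, localization of the resulting Cartier operator, and Gabber's lemma that the images of its iterates stabilize. |

The simplest complete proof I can assemble from the literature is the pared-down Huong–Quy reduction followed by the third route.

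### What is new

The new part is the proof of Lemma 1. Of the tools in the table, it keeps only completion and Matlis duality for ordinary modules. The residue field is never changed, and the Frobenius action is never dualized.

The saving comes from where we localize. Both Gabber's argument and ours study a descending chain $(D_n)$ of finitely generated modules. Gabber localizes at a generic point of the eventual support of $D_n/D_{n+1}$, and then uses the localized Cartier operator to reduce to finite length. We first restrict to the Frobenius-nilpotent elements, and then localize at a generic point of the eventual support of $D_n$ itself. There finite length is automatic, so no operator on $D_n$ is needed.

The other ideas are borrowed. Stabilizing a support and passing to a generic point is Gabber's strategy. The step from $c$ to $c^2$ in Lemma 1 is [HS, Lemma 1.10]. Lemma 2 and the final argument streamline [HQ1, Remark 3.4 and the proof of Theorem 3.6]. All of these steps are proved below.

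## 2. Textbook facts

Apart from the basics of localization and completion, we use only the following facts. None of them involves the characteristic. Let $(R,\mathfrak m)$ be local.

**(T1) Depth.** If $x_1,\dots,x_t$ is a regular sequence, then so is $x_1^q,\dots,x_t^q$ for every $q\geq1$, and $\operatorname{depth}R/(x_1,\dots,x_t)=\operatorname{depth}R-t$. A nonzero finitely generated module has depth $0$ exactly when $\mathfrak m$ is associated to it. See [M, Theorem 16.1] and [BH, §1.2].

**(T2) Local cohomology.** The modules $H^i_{\mathfrak m}(N)$ are computed by the Čech complex on generators of $\mathfrak m$. In particular, $H^0_{\mathfrak m}(N)$ consists of the elements killed by a power of $\mathfrak m$. If $N$ is finitely generated, then $H^i_{\mathfrak m}(N)$ is Artinian, and it vanishes for $i<\operatorname{depth}N$. See [BH, §3.5].

**(T3) Matlis duality.** Suppose that $R$ is complete, and let $E$ be the injective hull of $R/\mathfrak m$. The contravariant functor $(-)^\vee=\operatorname{Hom}_R(-,E)$ is exact, preserves annihilators, and takes Artinian modules to finitely generated modules. See [M, Theorem 18.6].

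## 3. The proof

**Lemma 1 (HSL).** *Let $M$ be an Artinian module over a local ring $(R,\mathfrak m)$. Let $F\colon M\to M$ be additive, with $F(au)=a^pF(u)$ for all $a\in R$ and $u\in M$. Then there is an $h\ge0$ such that $F^h$ kills every element that is killed by some power of $F$.*

*Proof.* Every element of $M$ is killed by a power of $\mathfrak m$, so $M$ is an $\widehat R$-module with the same submodules. The rule $F(au)=a^pF(u)$ persists for $a\in\widehat R$: approximate $a$ modulo a power of $\mathfrak m$ that kills both $u$ and $F(u)$. So we may assume that $R$ is complete.

The kernels $K_n=\ker F^n$ form an ascending chain of submodules. Let $K$ be their union. The ideals $\operatorname{Ann}(K/K_n)$ also ascend, so there are an integer $h$ and an ideal $J$ with
$$\operatorname{Ann}(K/K_n)=J\qquad\text{for all } n\ge h .$$
If $J=R$, then $K=K_h$ and we are done. Suppose not, and let $\mathfrak p$ be a prime minimal over $J$.

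By (T3), the modules $D_n=(K/K_n)^\vee$ form a descending chain of finitely generated modules, with $D_n/D_{n+1}\cong(K_{n+1}/K_n)^\vee$. Since $J$ kills $D_h$, the $R_{\mathfrak p}$-module $(D_h)_{\mathfrak p}$ has finite length. Hence $(D_n/D_{n+1})_{\mathfrak p}=0$ for some $n\ge h$. So some $c\notin\mathfrak p$ kills $D_n/D_{n+1}$, which by (T3) means that
$$cK_{n+1}\subseteq K_n. \tag{1}$$

We claim that $c^2K_j\subseteq K_n$ for all $j$. This is clear for $j=0$. Assume it for $j$, and let $u\in K_{j+1}$. Then $F(u)\in K_j$, so
$$F(cu)=c^{p-2}\cdot c^2F(u)\in K_n .$$
Thus $cu\in K_{n+1}$, and (1) gives $c^2u\in K_n$. This proves the claim.

Therefore $c^2\in\operatorname{Ann}(K/K_n)=J\subseteq\mathfrak p$, contradicting $c\notin\mathfrak p$. ∎

**Lemma 2.** *For every local ring $(R,\mathfrak m)$ there is an integer $h=h(R)\ge0$ with the following property. If $I$ is generated by a regular sequence, $r\in I^F$, and $\mathfrak m^kr\subseteq I$ for some $k$, then $r^{p^h}\in I^{[p^h]}$.*

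*Proof.* Let $t=\operatorname{depth}R$, and compute all local cohomology with Čech complexes on one fixed set of generators of $\mathfrak m$. Raising fractions to the $p$-th power induces an additive map $F$ on the Artinian module $H^t_{\mathfrak m}(R)$, with $F(au)=a^pF(u)$. Let $h$ be given by Lemma 1 for this map.

We may assume that $r\notin I$. Then $r+I$ is a nonzero element of $H^0_{\mathfrak m}(R/I)$, so $R/I$ has depth $0$. By (T1), the regular sequence generating $I$ has length $t$. Call it $x_1,\dots,x_t$, and put $I_i=(x_1,\dots,x_i)$. For $q=p^n$ and $1\le i\le t$ there is an exact sequence
$$0\longrightarrow R/I_{i-1}^{[q]}\xrightarrow{\ x_i^q\ }R/I_{i-1}^{[q]}\longrightarrow R/I_i^{[q]}\longrightarrow0. \tag{2}$$
The middle term has depth $t-i+1$, so its $H^{t-i}_{\mathfrak m}$ vanishes. The connecting maps therefore compose to an injection
$$\delta_q\colon\ H^0_{\mathfrak m}(R/I^{[q]})\hookrightarrow H^1_{\mathfrak m}(R/I_{t-1}^{[q]})\hookrightarrow\cdots\hookrightarrow H^t_{\mathfrak m}(R).$$
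When $t=0$, we take $\delta_q$ to be the identity.

Since $(x_ia)^q=x_i^qa^q$, taking $q$-th powers maps the sequence (2) with exponent $1$ to the sequence (2) with exponent $q$. The same holds for their Čech complexes. Connecting maps are natural for maps of short exact sequences of complexes of abelian groups, so
$$F^n\big(\delta_1(r+I)\big)=\delta_q\big(r^q+I^{[q]}\big).$$
As $\delta_q$ is injective, $r^q\in I^{[q]}$ if and only if $F^n$ kills $\delta_1(r+I)$. This holds for some $n$ because $r\in I^F$. By the choice of $h$, it holds for $n=h$. ∎

**Proof of the Theorem.** Choose $h\ge0$ with $h\ge h(R_{\mathfrak p})$ for all $\mathfrak p\in\mathcal P$. We show that $e=h\,|\mathcal P|$ works.

Let $I$ be generated by a regular sequence of length $t$, with $\operatorname{Ass}(R/I)\subseteq\mathcal P$, and let $r\in I^F$. Put
$$Z_n=\{\mathfrak p\in\operatorname{Spec}R:\ r^{p^n}\notin I^{[p^n]}R_{\mathfrak p}\}.$$
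This is the support of the submodule of $R/I^{[p^n]}$ generated by $r^{p^n}$. Taking $p$-th powers shows that $Z_0\supseteq Z_1\supseteq\cdots$.

Suppose that $Z_n\neq\emptyset$. Let $\mathfrak p$ be a minimal element of $Z_n$, and put $q=p^n$. Then $r^q$ generates a nonzero submodule of finite length in $R_{\mathfrak p}/I^{[q]}R_{\mathfrak p}$. In particular $I\subseteq\mathfrak p$, so our sequence remains regular in $R_{\mathfrak p}$. By (T1),
$$\operatorname{depth}R_{\mathfrak p}/IR_{\mathfrak p}=\operatorname{depth}R_{\mathfrak p}-t=\operatorname{depth}R_{\mathfrak p}/I^{[q]}R_{\mathfrak p}=0 .$$
Hence $\mathfrak p\in\operatorname{Ass}(R/I)\subseteq\mathcal P$. Lemma 2, applied in $R_{\mathfrak p}$ to $r^q\in(I^{[q]}R_{\mathfrak p})^F$, now gives $\mathfrak p\notin Z_{n+h}$.

Thus $Z_n\setminus Z_{n+h}$ meets $\mathcal P$ whenever $Z_n\neq\emptyset$. If $Z_e$ were nonempty, each of the $|\mathcal P|+1$ disjoint sets
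$$Z_{jh}\setminus Z_{(j+1)h},\qquad 0\le j\le|\mathcal P|,$$
would meet $\mathcal P$, which is impossible. So $Z_e=\emptyset$, that is, $r^{p^e}\in I^{[p^e]}$.

This proves $(I^F)^{[p^e]}\subseteq I^{[p^e]}$. The reverse inclusion follows from $I\subseteq I^F$. ∎

## 4. The corollaries of Katzman and Sharp

If $I$ is generated by a regular sequence of length $t$, then (T1) gives
$$\operatorname{Ass}(R/I)=\{\mathfrak p\supseteq I:\ \operatorname{depth}R_{\mathfrak p}=t\},\qquad t=\min_{\mathfrak p\supseteq I}\operatorname{depth}R_{\mathfrak p}.$$
So the finite set $\operatorname{Ass}(R/I)$ depends only on $\sqrt I$. The Theorem therefore gives one exponent for any family of such ideals that has only finitely many radicals, which is [KS, Corollary 4.4].

In particular, for a fixed regular sequence $x_1,\dots,x_t$, one exponent works for all the ideals $(x_1^{n_1},\dots,x_t^{n_t})$ with $n_i\ge1$. These include all Frobenius powers of $(x_1,\dots,x_t)$. This is [KS, Corollary 4.3].
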